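# A Positive Weisner Recursion and Shattering in Relatively Complemented Lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Sauer–Shelah–Perles lemma says that a family of sets shatters at least as many sets as it has members. Cambie, Chornomaz, Dvir, Filmus, and Moran extended it to lattices whose Möbius function never vanishes, and conjectured that it holds in every finite relatively complemented lattice. We do not settle this conjecture. We prove it for two classes of families, in lattices whose Möbius function may vanish on any number of intervals.

First, we construct on every relatively complemented lattice a strictly positive function obeying an unsigned form of Weisner's recursion. It yields the inequality for a class of families that includes all those whose complement has no three-element chain. Second, for families of VC dimension $d$, we show that the Möbius function need only be nonzero on intervals of length at most $d+1$. This gives the conjecture in VC dimension one for all relatively complemented lattices, and in VC dimension two for the graded ones.

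**Résumé.** Cambie, Chornomaz, Dvir, Filmus et Moran ont conjecturé que le lemme de Sauer–Shelah–Perles vaut dans tout treillis fini relativement complémenté. Sans résoudre cette conjecture, nous l'établissons pour deux classes de familles. La première contient les familles dont le complémentaire n'a pas de chaîne à trois éléments. La seconde contient les familles de dimension de Vapnik–Chervonenkis au plus un, ou au plus deux si le treillis est gradué.

## Introduction

Many inequalities of extremal set theory survive when subsets are replaced by elements of a lattice. One of the best known is due to Sauer [11] and to Shelah and Perles [12], and was sharpened by Pajor [9].

A family $F$ in a finite lattice $L$ *shatters* $y\in L$ if every $x\le y$ has the form $f\wedge y$ with $f\in F$. Write $\operatorname{Str}(F)$ for the set of shattered elements. When $L$ is Boolean,

$$|\operatorname{Str}(F)|\ \ge\ |F|. \tag{1}$$

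Call $L$ an *SSP lattice* if (1) holds for every $F\subseteq L$. Cambie, Chornomaz, Dvir, Filmus, and Moran [3] placed this property between two familiar ones:

$$\mu \text{ nowhere zero}\quad\Longrightarrow\quad \text{SSP}\quad\Longrightarrow\quad\text{relatively complemented}.$$

Their *SSP = RC conjecture* asserts that the second arrow reverses. Our subject is the gap between the two ends of this diagram.

### The earlier work

Three strands of it matter here.

*Linear algebra.* Frankl and Pach [6] proved the Sauer–Shelah–Perles bound by a rank argument, which extends to subspace lattices [1]. The proof of the first arrow in [3] belongs to this line, as does the work of Dowling and Wilson [5] on geometric lattices. In these arguments a triangular matrix is invertible because certain Möbius values are nonzero.

*Vanishing Möbius values.* The paper [3] also treats relatively complemented lattices whose Möbius function vanishes only on the whole lattice, and shows that products of SSP lattices are SSP. We recall that Chornomaz [4] later treated families with at most two minimal unshattered elements. We do not use these results.

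*Modular coatoms.* In a geometric lattice, Weisner's recursion [10, 14] at a modular coatom has no cancellation; compare Stanley [13]. Without a rank function the terms can have opposite signs.

### Our contribution

We show that the signs in this last recursion can be discarded consistently in every relatively complemented lattice. The result is a positive function $\nu$ that can stand in for $\mu$. We also use relative complements to confine the usual Möbius argument to short intervals.

Section 1 fixes notation. Section 2 introduces $\nu$ and states the results, which are proved in Section 3. Section 4 describes what is left of the conjecture.

## 1. Lattices, traces, and fibers

### 1.1. Relative complements

All lattices are finite, with least element $0$ and greatest element $1$. A *complement* of $y$ in an interval $[u,w]$ is an element $z$ with $y\wedge z=u$ and $y\vee z=w$. A lattice is *relatively complemented* if every element of every interval has a complement in that interval. By a theorem of Björner [2], this holds exactly when no interval has three elements.

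The *length* of an interval is the largest number of steps in one of its chains. The *height* of $y$ is the length of $[0,y]$. A lattice is *graded* if all its maximal chains have the same length.

**From now on, $L$ is relatively complemented.**

**Example 1.** Start with the Boolean lattice on $\{a,b,c\}$ and add an element $d$ comparable only to $0$ and $1$. The resulting lattice
$$M=\{0,\ a,b,c,d,\ ab,ac,bc,\ 1\}$$
is relatively complemented, but $\mu(0,1)=0$.

### 1.2. Missing traces

For $x\le y$, the *fiber* of the pair $(x,y)$ is
$$\Phi(x,y)=\{z\in L : z\wedge y=x\}.$$
Given $F\subseteq L$, put
$$Z=L\setminus F \qquad\text{and}\qquad N=L\setminus\operatorname{Str}(F).$$
Then (1) says that $|N|\le |Z|$.

We call $x\le y$ a *missing trace* at $y$ if $\Phi(x,y)\subseteq Z$. Thus $y\in N$ exactly when $y$ has a missing trace. If $y\le v$, $t\le v$, and $t\wedge y=x$, then
$$\Phi(t,v)\subseteq\Phi(x,y). \tag{2}$$
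In particular, $N$ is an upper set. The *VC dimension* of a nonempty family is the greatest height of an element that it shatters.

Our proofs give slightly more than (1). Say that $F$ is *matched* if there is an injection $\sigma\colon N\to Z$ with $\sigma(v)\le v$ for all $v\in N$. A matched family satisfies (1).

### 1.3. Weisner's identity

Write $[P]$ for $1$ if the statement $P$ holds and $0$ otherwise, and set $\mu(z,w)=0$ when $z\not\le w$. For $x\le y$ and any $w$,
$$\sum_{z\in\Phi(x,y)}\mu(z,w)\ =\ [w\le y]\,\mu(x,w). \tag{3}$$
To see this, expand
$$[z\wedge y=x]=\sum_{x\le u\le y}\mu(x,u)\,[u\le z],$$
multiply by $\mu(z,w)$, and sum over $z$ using $\sum_{z\ge u}\mu(z,w)=[u=w]$.

## 2. The function $\nu$

### 2.1. Walls

For $u\le y<w$, let
$$D(u,y,w)=\{z : u<z\le w,\ z\wedge y=u\}.$$
This set is nonempty, since it contains every complement of $y$ in $[u,w]$.

**Definition 2.** The element $y$ is a *wall* of $[u,w]$ if $D(u,y,w)$ is an antichain.

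An interval may have many walls or none.

**Theorem 3.** *There is a unique function $\nu$ from the intervals of $L$ to the positive integers such that $\nu(u,w)=1$ when $[u,w]$ has no wall, and*
$$\nu(u,w)\ =\sum_{z\in D(u,y,w)}\nu(z,w) \tag{4}$$
*for every wall $y$ of $[u,w]$.*

The substance of the theorem is that all walls of an interval give the same sum. As with $\mu$, we set $\nu(z,w)=0$ when $z\not\le w$.

**Example 4.** In $M$, the element $ab$ is a wall of $[0,1]$, with $D(0,ab,1)=\{c,d\}$. Identity (3) and recursion (4) give
$$-\mu(0,1)=\mu(c,1)+\mu(d,1)=1-1=0,$$
$$\nu(0,1)=\nu(c,1)+\nu(d,1)=1+1=2.$$

### 2.2. Tame pairs

**Definition 5.** A pair $x\le y$ is *tame* if there is a chain
$$1=y_0>y_1>\dots>y_k=y,\qquad k\ge0,$$
in which each $y_i$ is a wall of $[x,y_{i-1}]$.

**Example 6.** Here are three sources of tame pairs.

(a) Suppose $\Phi(x,y)$ has no three-element chain. Since $x$ is its least element, either $y=1$ or $y$ is a wall of $[x,1]$. So $(x,y)$ is tame.

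(b) Let $h$ be a wall of $[x,1]$, and let $c\ge x$ with $c\not\le h$. Then $h\wedge c$ is a wall of $[x,c]$, because $D(x,h\wedge c,c)\subseteq D(x,h,1)$. Hence $(x,y)$ is tame whenever $y$ is a meet of walls of $[x,1]$.

(c) Suppose $[x,1]$ is lower semimodular and $c$ covers $h\ge x$. Every element of $D(x,h,c)$ then covers $x$, so $h$ is a wall of $[x,c]$. Hence $(x,y)$ is tame for all $y\ge x$.

### 2.3. Main results

**Theorem 7.** *Let $F\subseteq L$. If every $v\in N$ has a missing trace $x$ with $(x,v)$ tame, then $F$ is matched.*

By Example 6(c), this contains (1) for Boolean lattices and subspace lattices. Example 6(a) gives a statement with no further hypothesis on the lattice.

**Corollary 8.** *In any finite relatively complemented lattice, every family whose complement has no three-element chain shatters at least as many elements as it has members.*

Corollary 8 concerns families that omit little. The second theorem applies to families that shatter little, and its hypothesis involves only the minimal elements of $N$.

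**Theorem 9.** *Suppose that $\mu$ is nonzero on every interval of $L$ of length at most $\ell$. If every minimal element $y$ of $N$ has a missing trace $x$ with $[x,y]$ of length at most $\ell$, then $F$ is matched. In particular, every family of VC dimension at most $\ell-1$ is matched.*

Taking $\ell$ to be the length of $L$ recovers the first arrow in the introduction. For small $\ell$, the hypothesis on $\mu$ is automatic.

**Corollary 10.** *Inequality (1) holds*

1. *for all families of VC dimension at most one in any finite relatively complemented lattice;*
2. *for all families of VC dimension at most two in any finite graded relatively complemented lattice.*

## 3. Proofs of the main results

Both theorems rest on the following standard triangularity argument, in the tradition of [3, 5, 6].

**Lemma 11.** *Let $\psi\colon L\times L\to\mathbb Q$ satisfy $\psi(z,w)=0$ unless $z\le w$. Suppose that for each $v\in N$ there is a function $\varphi_v\colon Z\to\mathbb Q$ such that*
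$$A(v,w)=\sum_{z\in Z}\varphi_v(z)\,\psi(z,w)$$
*is zero for $w\not\le v$ and nonzero for $w=v$. Then $F$ is matched.*

*Proof.* Order $N$ by a linear extension. The matrix $(A(v,w))_{v,w\in N}$ is triangular with nonzero diagonal. Hence its factor $(\psi(z,w))_{z\in Z,\,w\in N}$ has rank $|N|$, and so has a nonzero minor of that size. A nonzero term of this minor gives an injection $\sigma\colon N\to Z$ with $\psi(\sigma(w),w)\ne0$. Thus $\sigma(w)\le w$. ∎

### 3.1. Comparing two walls

We first show that a wall remains a wall when the bottom of the interval is raised.

**Lemma 12.** *If $y$ is a wall of $[x,w]$ and $x\le u\le y$, then $y$ is a wall of $[u,w]$.*

*Proof.* Suppose that $z<z'$ both lie in $D(u,y,w)$. Let $t$ be a complement of $u$ in $[x,z]$. Since $u<z$, we have $t>x$. Also
$$t\wedge y=t\wedge z\wedge y=t\wedge u=x.$$
Let $t'$ be a complement of $z$ in $[t,z']$. Since $z<z'$, we have $t'>t$. Also
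$$t'\wedge y=t'\wedge z'\wedge y=t'\wedge u=t'\wedge z\wedge u=t\wedge u=x.$$
So $t<t'$ both lie in the antichain $D(x,y,w)$, a contradiction. ∎

*Proof of Theorem 3.* Fix $w$ and argue by descending induction on $u\le w$. There is nothing to prove when $[u,w]$ has no wall, which includes the case $u=w$.

Otherwise, assume that $\nu(z,w)$ has been defined and satisfies the theorem for all $z$ with $u<z\le w$. For each wall, the right side of (4) is a nonempty sum of positive integers. It remains to show that two walls $y$ and $y'$ give the same sum.

Write $D=D(u,y,w)$ and $D'=D(u,y',w)$. If $z\in D$ and $u<s\le z$, then $s\in D$. Since $D$ is an antichain, it therefore consists of atoms of $[u,w]$. Conversely, every atom not below $y$ lies in $D$. The same description holds for $D'$ and $y'$. In particular,
$$D\setminus D'=\{z\in D: z\le y'\}.$$

Let $z\in D\setminus D'$. By Lemma 12, $y'$ is a wall of $[z,w]$. By induction, $\nu(z,w)$ is the sum of $\nu(t,w)$ over those $t\le w$ with $t\not\le y'$ and $t\wedge y'=z$. Each such $t$ determines $z$, so
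$$\sum_{z\in D}\nu(z,w)=\sum_{z\in D\cap D'}\nu(z,w)+\sum_{t\in T}\nu(t,w), \tag{5}$$
where
$$T=\{t\in[u,w] : t\not\le y',\ t\wedge y'\in D\}.$$
Exchanging the two walls gives the same formula for the sum over $D'$, with $T$ replaced by
$$T'=\{t\in[u,w] : t\not\le y,\ t\wedge y\in D'\}.$$

We claim that $T=T'$. Take $t\in T$, and put $z=t\wedge y'$ and $z'=t\wedge y$. Since $z\in D$, we have $z\not\le y$, and hence $t\not\le y$. Moreover,
$$z'\wedge y'=z\wedge y=u.$$
If $z'=u$, then $t\in D$. This is impossible, because $z<t$ and $D$ is an antichain. So $z'\in D'$ and $t\in T'$. The reverse inclusion follows by symmetry.

Thus (5) has the same value for both walls, and we take this value as $\nu(u,w)$. Uniqueness follows from the same induction. ∎

### 3.2. Descending a chain of walls

Let $(x,y)$ be tame, with chain $1=y_0>\dots>y_k=y$. For $z\in\Phi(x,y)$, define
$$\varepsilon(z)=(-1)^{\#\{i\,:\ z\wedge y_{i-1}\,\ne\,z\wedge y_i\}}.$$
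With these signs, $\nu$ satisfies an analogue of (3).

**Proposition 13.** *For every $w\in L$,*
$$\sum_{z\in\Phi(x,y)}\varepsilon(z)\,\nu(z,w)\ =\ [w\le y]\,\nu(x,w). \tag{6}$$

*Proof.* We first treat a single wall. Let $1\le i\le k$, $x\le u\le y_i$, and $w\le y_{i-1}$. We claim that
$$\nu(u,w)-\sum_{z\in D(u,y_i,y_{i-1})}\nu(z,w)\ =\ [w\le y_i]\,\nu(u,w). \tag{7}$$
There are three cases.

- If $u\not\le w$, every term is zero.
- If $u\le w\le y_i$, no element of $D(u,y_i,y_{i-1})$ lies below $w$, so the sum is zero.
- If $u\le w\not\le y_i$, the elements of $D(u,y_i,y_{i-1})$ below $w$ form the set $D(u,y_i\wedge w,w)$. By Lemma 12 this is an antichain. So $y_i\wedge w$ is a wall of $[u,w]$, and the left side vanishes by (4).

Now put
$$S_i=\sum_{z\in\Phi(x,y),\ z\le y_i}\varepsilon(z)\,\nu(z,w).$$
Then $S_0$ is the left side of (6), and $S_k=\nu(x,w)$.

Suppose $w\le y_{i-1}$, and group the terms of $S_{i-1}$ by the value of $u=z\wedge y_i$. These values are exactly the elements of $\Phi(x,y)$ below $y_i$. The group belonging to $u$ consists of $u$ itself and the elements $z$ of $D(u,y_i,y_{i-1})$. For the latter we have $\varepsilon(z)=-\varepsilon(u)$. Hence (7) gives
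$$S_{i-1}=[w\le y_i]\,S_i.$$

If $w\le y$, apply this for $i=1,\dots,k$ to obtain $S_0=S_k$. Otherwise, apply it up to the first $i$ with $w\not\le y_i$ to obtain $S_0=0$. ∎

*Proof of Theorem 7.* For each $v\in N$, choose a missing trace $x_v$ and a chain showing that $(x_v,v)$ is tame. Let $\varphi_v$ be the corresponding sign function on $\Phi(x_v,v)\subseteq Z$, extended by zero, and take $\psi=\nu$. By (6),
$$A(v,w)=[w\le v]\,\nu(x_v,w).$$
Since $\nu(x_v,v)>0$, Lemma 11 applies. ∎

*Proof of Corollary 8.* The fiber of a missing trace lies in $Z$, so it has no three-element chain. Apply Example 6(a) and Theorem 7. ∎

### 3.3. Moving a missing trace upward

By (2), a trace $x$ missing at $y$ is also missing at every $v\ge y$. However, the interval $[x,v]$ may be long and may have Möbius value zero. Choosing a higher trace avoids this.

**Lemma 14.** *Let $x\le y\le v$, and let $t$ be maximal among the elements of $[x,v]$ with $t\wedge y=x$. Then $z\mapsto z\wedge y$ is a strictly increasing map from $[t,v]$ to $[x,y]$. In particular, $[t,v]$ is no longer than $[x,y]$.*

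*Proof.* The map preserves order and takes values in $[x,y]$. Suppose that $t\le z<z'\le v$ and $z\wedge y=z'\wedge y$. Let $s$ be a complement of $z$ in $[t,z']$. Then $s>t$, while
$$s\wedge y=s\wedge z'\wedge y=s\wedge z\wedge y=t\wedge y=x.$$
This contradicts the maximality of $t$. ∎

*Proof of Theorem 9.* Let $v\in N$. Choose a minimal element $y\le v$ of $N$, and a missing trace $x$ at $y$ with $[x,y]$ of length at most $\ell$. Choose $t_v$ as in Lemma 14. By (2), $t_v$ is a missing trace at $v$. By Lemma 14 and the hypothesis on $L$, we have $\mu(t_v,v)\ne0$.

Let $\varphi_v$ be the indicator function of $\Phi(t_v,v)\subseteq Z$, and take $\psi=\mu$. By (3),
$$A(v,w)=[w\le v]\,\mu(t_v,w),$$
so Lemma 11 applies.

Finally, suppose $F$ has VC dimension at most $\ell-1$, and let $y$ be minimal in $N$. Every element strictly below $y$ is shattered, so $y$ has height at most $\ell$. Any missing trace at $y$ then satisfies the hypothesis. ∎

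*Proof of Corollary 10.* Intervals of lengths zero and one have Möbius values $1$ and $-1$. An interval of length two with $a$ atoms has Möbius value $a-1$, and complementation forces $a\ge2$. So Theorem 9 always applies with $\ell=2$.

Now consider a graded interval of length three, with $a$ atoms, $c$ coatoms, and $e$ cover relations between atoms and coatoms. Its Möbius value is $a+c-e-1$. By relative complementation, each atom lies below at least two coatoms and each coatom lies above at least two atoms. Thus $e\ge2a$ and $e\ge2c$, so $e\ge a+c$ and the Möbius value is negative. For graded $L$, Theorem 9 therefore applies with $\ell=3$. ∎

## 4. The families that remain

The SSP = RC conjecture remains open. Our results show that a family $F$ violating (1) in a relatively complemented lattice must have all of the following properties.

1. Some unshattered element $v$ has no missing trace $x$ with $(x,v)$ tame. In particular, $L\setminus F$ contains a three-element chain.
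2. The VC dimension $d$ of $F$ is at least two, and at least three if $L$ is graded.
3. The Möbius function of $L$ vanishes on some interval of length at most $d+1$.

Our two arguments use different functions $\psi$ in Lemma 11. The function $\mu$ satisfies a relation for every fiber but may vanish. The function $\nu$ never vanishes, but we have relations for it only on tame fibers. We do not know how to treat a family in which some unshattered elements need one function and some need the other.

## References

[1] L. Babai and P. Frankl, *Linear Algebra Methods in Combinatorics*, lecture notes, University of Chicago, 1992.

[2] A. Björner, On complements in lattices of finite length, *Discrete Math.* 36 (1981).

[3] S. Cambie, B. Chornomaz, Z. Dvir, Y. Filmus, and S. Moran, A Sauer–Shelah–Perles lemma for lattices, *Electron. J. Combin.* 27 (2020); arXiv:1807.04957.

[4] B. Chornomaz, preprint on the SSP = RC conjecture (cited from memory).

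[5] T. A. Dowling and R. M. Wilson, Whitney number inequalities for geometric lattices, *Proc. Amer. Math. Soc.* 47 (1975).

[6] P. Frankl and J. Pach, On the number of sets in a null $t$-design, *European J. Combin.* 4 (1983).

[9] A. Pajor, *Sous-espaces $\ell_1^n$ des espaces de Banach*, Hermann, Paris, 1985.

[10] G.-C. Rota, On the foundations of combinatorial theory I. Theory of Möbius functions, *Z. Wahrscheinlichkeitstheorie* 2 (1964).

[11] N. Sauer, On the density of families of sets, *J. Combin. Theory Ser. A* 13 (1972).

[12] S. Shelah, A combinatorial problem; stability and order for models and theories in infinitary languages, *Pacific J. Math.* 41 (1972).

[13] R. P. Stanley, Modular elements of geometric lattices, *Algebra Universalis* 1 (1971).

[14] L. Weisner, Abstract theory of inversion of finite series, *Trans. Amer. Math. Soc.* 38 (1935).
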